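\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prt}{\partial}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Fermi acceleration of hard balls in a rough rotating drum}
\author{Claude}
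\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex drum in $\R^d$ rotates in a gravitational field. It holds $n$ small hard balls, which leave its wall according to the Lambertian law. If the drum is round, or if the initial energy is large, then the energy is almost surely unbounded. It tends to infinity if and only if $nd\ge 6$. The energy of a single ball has order $t^{2/5}$, and its scaling limit is a power of the Bessel process of dimension $2d/5$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article is about hard balls in a rough drum that rotates in a gravitational field, as in a bingo machine. The question is what happens to their energy in the long run. We will show that it is unbounded, and that it tends to infinity precisely when the balls have at least six degrees of freedom in total.

The model is due to Burdzy, Duarte, Gauthier, Graham and San Martin \cite{BDGGS}. They showed that the energy is bounded when gravitation is absent. With gravitation, they considered one pointlike particle in a disc and proved that, from a suitable initial energy, each higher energy is reached with positive probability \cite[Cor.~4.6]{BDGGS}. That probability depends on the target. Their result therefore leaves open whether the energy is unbounded, whether it tends to infinity, and how fast it grows. We answer the first two questions for any number of balls in any dimension, and the third for one ball.

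\subsection{Hard balls in a rough rotating drum}

Let $d\ge2$ and let $D\subset\R^d$ be a compact convex body whose boundary is $C^\infty$, with positive definite second fundamental form. There are $n$ balls of mass $1$ and radius $r$, and $D$ is the set available to their centers. Let $\calR(\theta)$ be the rotation by $\theta$ in the plane of the first two coordinates, let $P$ be the projection on that plane, and let $L=\calR(\pi/2)P$. The drum turns with angular velocity $\omega>0$. The acceleration of gravity is a vector $G$ with $g:=|PG|>0$.

We write $x_k$ and $v_k$ for the center and velocity of ball $k$ in the frame of the drum. Between collisions,
\begin{equation}\label{motion}
\dot x_k=v_k,\qquad \dot v_k=-2\omega Lv_k-\nabla V(t,x_k),
\end{equation}
where $V(t,z)=-\omega^2|Pz|^2/2-\ip{\calR(-\omega t)G,z}$. Collisions between balls are elastic. A ball that hits the wall at $z\in\prt D$ keeps its speed $|v_k|$ and takes a new direction $\xi$, independent of the past, with density $b_d\ip{\xi,\bn(z)}_+$ on the unit sphere. Here $\bn(z)$ is the inner unit normal and $b_d$ is a constant. The kinetic energy in the inertial frame is
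\[
E=\frac12\sum_{k=1}^n|v_k+\omega Lx_k|^2 .
\]
A \emph{state} is a triple $(t,x,v)$, where $x,v\in\R^{nd}$ and $t$ is taken modulo $2\pi/\omega$. We call the drum \emph{round} if $D$ is a ball centered at the origin.

\begin{theorem}\label{main}
For every $D$ and $n\ge1$ there is $r_0>0$ with the following property. For all $0<r<r_0$, $\omega$ and $G$ there is $E_0<\infty$ such that, for Lebesgue almost every initial state with $E\ge E_0$, the following hold almost surely.

(i) For every $a$, the fraction of $[0,t]$ during which $E\le a$ tends to $0$ as $t\to\infty$. In particular, $\sup_tE(t)=\infty$.

(ii) If $nd\ge6$ then $\lim_{t\to\infty}E(t)=\infty$.

(iii) If $nd\le5$ then $\liminf_{t\to\infty}E(t)<\infty$.

If the drum is round then one can take $E_0=0$.
\end{theorem}

So the energy tends to infinity for two balls in space or three discs in the plane, but not for fewer. The particle of \cite{BDGGS} has unbounded energy, yet it slows down infinitely often.

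Here is the heuristic reason for the threshold. The energy in the frame of the drum changes at a bounded rate, and this rate decorrelates in time $E^{-1/2}$. Hence the energy diffuses with a coefficient of order $E^{-1/2}$. The layer of phase space between the levels $E$ and $2E$ has volume of order $E^{nd/2}$, so its electrical resistance has order $E^{(5-nd)/2}$. The resistances of the dyadic layers are summable exactly when $nd>5$.

\subsection{A single ball}

For one ball we find the exact law of growth.

\begin{theorem}\label{limit}
Let $n=1$. There is $\sigma\in(0,\infty)$, depending only on $D$, such that for almost every initial state with $E\ge E_0$,
\[
\big(\lambda^{-2/5}E(\lambda t)\big)_{t\ge0}\ \Longrightarrow\
\Big(\tfrac12\big(\tfrac52\,g\omega\sigma R(t)\big)^{4/5}\Big)_{t\ge0}
\qquad\text{as }\lambda\to\infty,
\]
in the Skorokhod space. Here $R$ is the Bessel process of dimension $2d/5$ started at $0$. If $D$ is the unit disc then $\sigma^2=\frac{8}{15\pi}+\frac{3\pi}{128}$.
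\end{theorem}

We expect the same limit for $n\ge2$, with dimension $2nd/5$, but we have not proved it. Nor do we know whether one can take $E_0=0$ for every drum.

\subsection{Literature review}

Acceleration by moving walls goes back to Fermi \cite{Fermi}; see \cite{BDGGS} for further references. Gelfreich and Turaev \cite{GT} constructed special orbits with unbounded energy in slowly driven chaotic systems. Our results concern typical trajectories, and we do not study the specular model of \cite[Cor.~4.7]{BDGGS}.

Diffusion of energy in driven ergodic systems was described, at a physical level of rigor, by Ott \cite{Ott} and Jarzynski \cite{Jar}. Two ideas come from that literature: using the phase volume as a coordinate, and determining the drift from Liouville's theorem.

The exponent $2/5$ was predicted for a particle in a random time-dependent potential in \cite{ADLP}. The closest rigorous result is due to Soret and De Bi\`evre \cite{SD}. For a Markov chain model of that problem, with $d>5$, they obtained a Bessel limit and proved the exponent with probability tending to one as the initial speed grows. Related limit theorems and recurrence criteria are in \cite{BR,CD,DK}. All of these concern one particle in an unbounded medium.

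Lambertian billiards in a fixed domain were studied in \cite{CPSV}, and hard spheres with such a wall in \cite{LeB}. Our proofs of transience and of recurrence for two discs adapt the criteria of Lyons \cite{Lyons} and Nash-Williams \cite{NW} to a process that is not reversible. Section \ref{sec:one} follows the method of Lamperti \cite{Lam1,Lam2}.

\section{Liouville measure and invariant functions}\label{sec:liouville}

Let $X_s$ be the state after time $s$ and let $\mu$ be Lebesgue measure on states. Put $H=\sum_kH_k$, where $H_k=|v_k|^2/2+V(t,x_k)$. All collisions preserve $H$, and wall hits preserve each $H_k$. Between collisions,
\begin{equation}\label{Hdot}
\dot H_k=\ip{b(t),x_k},\qquad b(t):=\prt_t\nabla V=\omega L\calR(-\omega t)G .
\end{equation}
The vector $b(t)$ rotates uniformly and has length $g\omega$. Since $E=H+O(1+\sqrt{|H|})$, we may prove both theorems with $H$ in place of $E$.

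In the inertial frame the center of mass falls freely between wall hits, so the time between them is bounded. In that frame the relative motion of two balls is uniform between collisions.

When $H=w^2/2$ is large we will often use \emph{fast units}, in which time is multiplied by $w$. On bounded intervals of fast time, as $w\to\infty$, we have $|v|=1+o(1)$ and accelerations are $o(1)$. The speed of a ball changes by $o(1)$ as long as it does not meet another ball.

\begin{lemma}\label{exist}
For $\mu$-almost every initial state, almost surely there are no grazing or multiple collisions and collisions do not accumulate. The measure $\mu$ is invariant, and its flux through the set of collision states is invariant for the chain of collisions. The same is true if reflections are specular, with or without a fixed spherical obstacle.
\end{lemma}

\begin{proof}
The argument is standard; compare \cite[Ch.~4]{CIP}. The flow \eqref{motion} preserves $\mu$, and every free flight ends in both directions of time. So the flow carries the outgoing flux onto the incoming flux. Grazing and multiple collisions have zero flux. Each collision rule carries the incoming flux onto the outgoing flux. Hence the chain of collisions is defined almost everywhere and preserves the flux, and the process is its suspension.

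If collisions accumulate then $H$ stays bounded, so the chain stays in a set of finite flux. By Poincar\'e recurrence, almost every such path has infinitely many flights longer than some $\delta>0$. This excludes accumulation.
\end{proof}

Let $\Q$ be the $\sigma$-finite law of the stationary process $(X_s)_{s\in\R}$ with marginal $\mu$. A bounded measurable function $f$ is \emph{invariant} if $f(X_s)=f(X_0)$, $\Q$-a.e., for every $s$. Up to null sets, this means that $f$ is constant along free flights, is unchanged by collisions of two balls, and at a wall hit has one value for all incoming and outgoing directions. Thus $f$ is also constant along almost every specular trajectory.

\begin{lemma}\label{hopf}
(i) The function $h(X)=\P_X(H\to\infty)$ is invariant and takes only the values $0$ and $1$, a.e. If $\mu(K)<\infty$ and $\int_K\E_X\int_0^\infty\bone_K(X_s)\,ds\,\mu(dX)<\infty$, then $h=1$ a.e. on $K$.

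(ii) The fraction of time spent in $\{H\le a\}$ converges $\Q$-a.e. to $f(X_0)$, where $f$ is invariant and integrable.
\end{lemma}

\begin{proof}
The past and the future are conditionally independent given $X_0$. So a shift-invariant random variable that is measurable with respect to each of them, modulo null sets, is an invariant function of $X_0$.

Hopf's decomposition \cite[Ch.~1]{Aar} gives a shift-invariant set $\calC$ of paths with the following property, for every $K$ of finite measure. Almost every path outside $\calC$ spends a finite time in $K$. Almost every path in $\calC$ with $X_0\in K$ spends an infinite time in $K$, both in the past and in the future. The sets $\{H\le a\}$ have finite measure and $H$ is Lipschitz in time. Hence, modulo null sets, the complement of $\calC$ is the event that $H\to\infty$ in the future, and also the event that $H\to\infty$ in the past. This proves (i).

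By the ergodic theorem, the forward and backward averages in (ii) converge to the same integrable limit. This proves (ii).
\end{proof}

Extend $\bn$ to a smooth field on $D$, with Lipschitz constant $\Lambda$, and put
\[
\Xi_k(x)=\bn(x_k)+2\Lambda r\sum_{j\ne k}\frac{x_k-x_j}{|x_k-x_j|}.
\]
We take $r$ so small that $|\Xi_k-\bn(x_k)|\le1/10$. The map $z\mapsto z/|z|$ is monotone, so
\begin{equation}\label{Xi}
\ip{\Xi_j-\Xi_k,x_j-x_k}\ge4\Lambda r^2\qquad\text{if }|x_j-x_k|=2r .
\end{equation}
Hence a collision of two balls or a specular reflection increases $\ip{\Xi,v}$ by at least a constant times the size of the jump of $v$.

\begin{lemma}\label{fast}
Suppose that reflections are specular. For every $s_0$ there is $H_0$ such that, on any trajectory that is defined for all times and starts with $H\ge H_0$, some ball hits the wall with speed greater than $s_0$.
\end{lemma}

\begin{proof}
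Take a sequence of counterexamples with $w\to\infty$, and use fast units. The bounded quantity $\ip{x,v}$ grows at rate $1+o(1)$ in flight, and it increases when two balls collide. So for a large fixed $T$ the wall impulses in $[0,T]$ add up to at least $1$. The same reasoning with $\ip{\Xi,v}$ shows that $v$ has uniformly bounded variation on $[0,T]$.

Parametrize each trajectory by time plus the sum of the sizes of the jumps of $v$, and traverse each jump linearly. Then $(t,x,v)$ is uniformly Lipschitz, and $v'=F+\sum_{j<k}F_{jk}+o(1)$. Here $F$ comes from wall hits and $F_{jk}$ from collisions of $j$ with $k$. Along a subsequence, the curves converge uniformly and $F,F_{jk}$ converge weakly. We keep the same notation for the limits.

The set $A=\{F\ne0\}$ has positive measure. The $k$-th component of $F$ is a nonnegative multiple of $\bn(x_k)$, and it vanishes unless $x_k\in\prt D$ and $v_k=0$. The vector $F_{jk}$ is a nonnegative multiple of $\nabla|x_j-x_k|^2$, and it vanishes unless the two balls touch.

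Let $g_{jk}=\ip{x_j-x_k,v_j-v_k}$. Near a point where $g_{jk}\ne0$, collisions of $j$ with $k$ in the approximating trajectories occupy parameter intervals of length bounded below, and these intervals contain no wall hits. Hence, a.e. on $A$, $F_{jk}\ne0$ implies $g_{jk}=0$.

The derivative of a Lipschitz function vanishes a.e. on its zero set. So a.e. on $A$ we have $\ip{F,v'}=0$ and, if $F_{jk}\ne0$,
\[
\ip{x_j-x_k,v_j'-v_k'}=-t'\,|v_j-v_k|^2\le0 .
\]
Thus $|v'|^2=\ip{F+\sum F_{jk},v'}\le0$ a.e. on $A$. But $\ip{\Xi,v'}>0$ on $A$, by \eqref{Xi} and the choice of $r$. This is a contradiction.
\end{proof}

\section{Ergodicity}\label{sec:erg}

In this section we show that invariant functions are constant at high energy. A ball on the wall can be moved along it and given any large speed without changing such a function. We will use that ball to push the others around.

Identities between measurable functions are meant almost everywhere. We transport them only by local diffeomorphisms and measure-preserving flows, so null sets do no harm.

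Fix an invariant function $f$. Let $f_k(t,z,s,y)$ be its value when ball $k$ hits the wall at $z$ with speed $s$, and $y$ lists the positions and velocities of the other balls. We assume that there is no other contact. In particular, $z$ belongs to
\[
\Omega(y)=\{z\in\prt D:\ |z-x_j|>2r\text{ for all }j\ne k\}.
\]
Let $\calT$ be $\prt_t$ plus the vector field \eqref{motion} in the variables $y$. For $u$ tangent to $\prt D$ at $z$, let
\[
a(t,z,u)=\mathrm{II}_z(u,u)+\ip{2\omega Lu+\nabla V(t,z),\bn(z)},
\]
where $\mathrm{II}$ is the second fundamental form. The distance to the wall of a ball with position $z$ and velocity $u$ has second derivative $-a$ in time.

\begin{lemma}\label{wall}
On the open set where $a(t,z,u)>0$ for all tangent $u$ of length $s$, the function $f_k$ is locally independent of $(z,s)$ and satisfies $\calT f_k=0$.
\end{lemma}

\begin{proof}
Let $e$ be a unit tangent field with constant coefficients in a local orthonormal frame. Launch ball $k$ with velocity $s(e\cos\theta+\bn\sin\theta)$. By the implicit function theorem it returns to the wall after a time $2s\theta/a+O(\theta^2)$, which is smooth in all variables. The map $\Phi_\theta$ from $(t,z,s,y)$ to the next wall state is therefore smooth, and $\Phi_0$ is the identity.

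We have $f_k\circ\Phi_\theta=f_k$ for almost all $e$ and small $\theta$. By continuity in $L^1_{\rm loc}$, this holds for all of them. Put $\kappa=s^2/2$ and differentiate at $\theta=0$ in the sense of distributions. We obtain
\[
(\calT+s\calS_e)f_k=0,\qquad \calS_e=\ip{e,\nabla_z}-\ip{e,\nabla V(t,z)}\,\prt_\kappa .
\]
Using both $e$ and $-e$, we get $\calT f_k=\calS_ef_k=0$. Hence
\[
0=[\calT,\calS_e]f_k=-\ip{e,b(t)}\,\prt_\kappa f_k .
\]
For each $t$, the vector $b(t)$ is normal to $\prt D$ at only two points. So $f_k$ is locally independent of $\kappa$. Now $\calS_ef_k=0$ shows that it is locally independent of $z$.
\end{proof}

Fix $s_0$ such that $a>0$ whenever $|u|>s_0$, and write $f_k(t,z,y)$ for the value of $f_k$ at speeds above $s_0$. It is constant in $z$ on each component of $\Omega(y)$.

This function is not changed by a collision that involves only the other balls, or one of them and the wall. Indeed, let that collision happen while ball $k$ travels along a very short chord near $z$, with speed above $s_0$. This is an open condition on ball $k$. The values of $f_k$ at the ends of the chord agree, and by Lemma \ref{wall} they are the values of $f_k(\cdot,z,\cdot)$ before and after the collision.

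We call $(z_*,y_*)$ a \emph{simple contact} with ball $j$ if $z_*\in\prt D$, $|x_j-z_*|=2r$, the vector $x_j-z_*$ is not normal to $\prt D$ at $z_*$, and there is no other contact.

\begin{lemma}\label{kick}
For positions near a simple contact with ball $j$, and for all velocities, $f_k(t,z,y)$ does not depend on $z$, $x_j$ or $v_j$.
\end{lemma}

\begin{proof}
By transversality, the part of $\Omega(y)$ near $z_*$ is connected. So $f_k=F(t,y)$ there. Fix the positions in $y$, a bound $M$ for the velocities, and a point $z\in\prt D$ near $z_*$ with $|x_j-z|=2r$. Put $\nu=(x_j-z)/2r$. Then $\nu\ne\bn(z)$, and $\ip{\nu,\bn(z)}>0$ by convexity. Choose $u\perp\nu$ with $|u|>s_0$ such that $u+c\nu$ points out of $D$ for all $|c|\le M$. Then choose $\lambda>M$ such that $u+\lambda\nu$ points into $D$.

Perturb $\nu$ and $u$ so that $x_j-2r\nu$ is an interior point very close to $z$. Let ball $k$, located at that point, strike ball $j$ with velocity $u+\lambda\nu$. Afterwards its velocity is $u+\ip{v_j,\nu}\nu$. So ball $k$ left the wall an instant before the collision and returns to it an instant later, both times with speed above $s_0$. Hence $F(t,y)=F(t,y')$, where $y'$ is obtained by replacing the $\nu$-component of $v_j$ with $\lambda$.

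This identity holds for an open set of times, positions and triples $(\nu,u,\lambda)$, and for all velocities bounded by $M$. Its right side does not depend on $\ip{v_j,\nu}$. The admissible $\nu$ span $\R^d$ and $M$ is arbitrary, so $F$ does not depend on $v_j$. The only term of $\calT F=0$ that can then depend on $v_j$ is $\ip{v_j,\nabla_{x_j}F}$. Hence $\nabla_{x_j}F=0$.
\end{proof}

For almost every $y$, the wall and the spheres of radius $2r$ about the centers are in general position. Then each component of $\Omega(y)$, unless it is all of $\prt D$, has a simple contact on its boundary.

\begin{proposition}\label{ergodic}
If $r$ is small then there is $H_0$ such that every invariant function is a.e. constant on $\{H\ge H_0\}$. If the drum is round then every invariant function is a.e. constant.
\end{proposition}

\begin{proof}
We use induction on $n$. Put $\rho_m=(100n)^m\rho_0$. Choose $\rho_0$ so small that $n$ balls of radius $\rho_0$ cannot cover $\prt D$, and that $\ip{\bn(z),\bn(z')}>0$ for wall points with $|z-z'|\le\rho_n$. We take $r$ much smaller than $\rho_0$. A wall point is \emph{clear} for $y$ if all centers in $y$ are farther than $\rho_0$ from it.

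\medskip\noindent\emph{Step 1}.
We show that $f_k(t,z,y)$ has the same value at any two clear points $z,z'$. Seen from a clear point, each ball of radius $2r$ about a center lies in a cone of angle $O(r/\rho_0)$. These cones hide a small part of the wall. So there is a third wall point $z''$ such that the chords from $z$ and $z'$ to $z''$ miss all these balls. Send ball $k$ from $z$ to $z''$ so fast that the others hardly move. By Lemma \ref{wall}, $f_k(t,z,y)=f_k(t,z'',y)$, and the same holds for $z'$.

Call the common value $F(t,y)$. Clear points always exist, and being clear is an open condition. So $F$ is an invariant function for the system of $n-1$ balls.

\medskip\noindent\emph{Step 2}.
We show that $F$ is constant. For $n=1$ this is the equation $\calT F=0$. For $n\ge2$, run the $n-1$ balls until just before one of them hits the wall. Then $\Omega(y)\ne\prt D$, so the component of a clear point has a simple contact on its boundary, with some ball $j$. By Lemma \ref{kick} we may make $v_j$ as large as we like without changing $F$. By induction, $F$ is constant at high energies. Hence it is a constant $c_k$.

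There is an open set of states in which two given balls $k,l$ are both on short fast chords at clear points. There $f=c_k=c_l$. So $c_k=c$ does not depend on $k$.

\medskip\noindent\emph{Step 3}.
We show, by induction on $m\le n-1$, that $f_k(t,z,y)=c$ whenever at most $m$ centers of $y$ lie within distance $\rho_m$ of $z$. The case $m=0$ is Step 2, and the case $m=n-1$ covers all states.

Let $m\ge1$. If the component of $z$ in $\Omega(y)$ reaches distance $\rho_m/4$ from $z$, then $n$ balls of radius $\rho_0$ cannot cover it. It contains a clear point, and we are done. Otherwise it has a simple contact $z_*$ on its boundary, with some ball $j$, and $|z_*-z|\le\rho_m/4$. Choose $R\in(2\rho_{m-1},\rho_m/4)$ such that no center has its distance from $z_*$ in $[R-\rho_0,R+\rho_0]$. Call the balls with centers within $R$ of $z_*$ \emph{inner}. There are at most $m$ of them, and $j$ is one.

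By Lemma \ref{kick} we may move $x_j$ slightly away from $z_*$, replace $z$ by $z_*$, and give ball $j$ any velocity close to $\lambda\bn(z_*)$, with $\lambda$ large. Now let the $n-1$ balls move with specular reflections from the wall and from a fixed ball centered at $z_*$. The function $f_k(\cdot,z_*,\cdot)$ is constant along almost every such trajectory. At reflections from the fixed ball this follows from Lemma \ref{kick}.

Follow the motion for a time $O(1/\lambda)$, and stop if an inner center reaches distance $R$ from $z_*$. The other balls move by $O(1/\lambda)$, so they do not meet the inner ones. Consider the total momentum of the inner balls in the direction $\bn(z_*)$. Their mutual collisions preserve it. Wall hits increase it, by the choice of $\rho_0$. So do reflections from the fixed ball, because $D$ is convex. The forces in \eqref{motion} change it by $O(1)$. Hence it stays above $\lambda/2$, and some inner center does reach distance $R$ by time $2nR/\lambda$. At that moment at most $m-1$ centers lie within $\rho_{m-1}$ of $z_*$. So the value of $f_k$ is $c$.

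\medskip\noindent\emph{Step 4}.
By Lemma \ref{fast}, almost every specular trajectory starting with $H\ge H_0$ has a wall hit with speed above $s_0$. So $f=c$ a.e. on $\{H\ge H_0\}$.

For a round drum of radius $R$,
\[
R\,a(t,z,u)=|u+\omega Lz|^2+\ip{\calR(-\omega t)G,z}.
\]
This is positive for all $u$ if $z$ is in the open lower hemisphere. By Lemma \ref{wall}, $f_k=c$ there at all speeds. Every specular trajectory has a hit in that hemisphere, since otherwise the wall would never push upward and the center of mass would fall forever. So $f=c$ a.e.
\end{proof}

\begin{corollary}\label{zeroone}
Theorem \ref{main} (i) holds. Moreover, on the set of initial states in that theorem, $h$ is either a.e. $0$ or a.e. $1$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{ergodic} with Lemma \ref{hopf}. An integrable function that is constant on a set of infinite measure vanishes there.
\end{proof}

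\section{Flights of a fast ball}\label{sec:flights}

In this section a single ball leaves $z\in\prt D$ at time $t$ with $H=w^2/2$. We put $\eps=1/w$ and denote the data at the next hit by $(t',z',H')$. Let
\[
k(z,z')=b_d\,\frac{\ip{\bn(z),z'-z}\ip{\bn(z'),z-z'}}{|z-z'|^{d+1}}.
\]

\begin{lemma}\label{flight}
For small $\eps$, the point $z'$ has density $k(z,z')\,m$ with respect to surface measure, and
\[
t'-t=\eps S,\qquad H'-H=\eps Y .
\]
Here $m,S,Y$ are functions of $(t,\eps,z,z')$ that are smooth for $z\ne z'$, up to $\eps=0$. They and all their derivatives in $(t,\eps)$ are bounded. At $\eps=0$,
\[
m=1,\qquad S=|z-z'|,\qquad Y=Y_0:=|z-z'|\,\ip{b(t),(z+z')/2}.
\]
\end{lemma}

\begin{proof}
In fast units the ball starts with speed $s=(1-2\eps^2V(t,z))^{1/2}$ in a direction $\xi$, and its acceleration is $\eps$ times a smooth function. Write its displacement after time $u$ as $\ell e$, with $|e|=1$. The map $(u,\xi)\mapsto(\ell,e)$ is a diffeomorphism close to the identity, smooth up to $u=0$. Let $J$ be its Jacobian. Both $\xi-e$ and $\dot x(u)-se$ are $\eps\ell$ times smooth functions.

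A uniformly convex defining function of $D$ is strictly convex along these paths. So $\xi\mapsto z'$ is a bijection from the inner hemisphere onto $\prt D\setminus\{z\}$. A change of variables gives the density
\[
b_d\,\frac{\ip{\xi,\bn(z)}\,|\ip{\dot x,\bn(z')}|}{\ell^{d-1}J}.
\]
Positive curvature implies that $\ip{e,\bn(z)}$ and $|\ip{e,\bn(z')}|$ are at least $c\ell$. Dividing by $k(z,z')$, we obtain the claims about $m$. Those about $S$ and $Y$ follow from the smoothness of the flight and \eqref{Hdot}.
\end{proof}

The Lambertian law lets us steer. In fast units, let a ball hit the wall with speed at least $\eta>0$. As long as it meets no other ball, it follows a given finite sequence of chords, to a given accuracy, with probability bounded below uniformly in large $w$. Using short chords, we can \emph{slide} it along the wall, or \emph{park} it near a wall point for any bounded time.

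\begin{lemma}\label{couple}
Suppose that $b(t_*)$ is not normal to $\prt D$ at $z_*$, and let $U$ be a neighborhood of $z_*$ in $D$. There are neighborhoods $B\subset\prt D$ of $z_*$ and $I$ of $t_*$ with the following property. For every $K$ there are $T,p>0$ such that, if $w$ is large and
\[
t\in I,\qquad z,\tilde z\in B,\qquad |t-\tilde t|+|H-\tilde H|\le K/w,
\]
then the balls started from $(t,z,H)$ and $(\tilde t,\tilde z,\tilde H)$ can be coupled so that, with probability at least $p$, they reach the same wall state within time $T/w$ without leaving $U$.
\end{lemma}

\begin{proof}
Write $b=b(t_*)$. Take a curve in $\prt D$ through $z_*$ whose unit tangent $e$ there satisfies $\ip{b,e}\ne0$. Let $z^*$ be a point of this curve at a small distance $\ell$ from $z_*$, in the direction $e$. Consider four flights with endpoints $z_0,z_2,z_4$ near $z_*$ and $z_1,z_3$ near $z^*$. They stay in $U$.

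Let $\Sigma_S$ and $\Sigma_Y$ be the sums of $S$ and of $Y$ over these flights. Set $\eps=0$ and $t=t_*$, and move $z_1$ and $z_2$ along the curve. The Jacobian matrix of $\big(\Sigma_S,\ \Sigma_Y-\ip{b,(z_*+z^*)/2}\Sigma_S\big)$ is
\[
\begin{pmatrix}2&-2\\ \ell\ip{b,e}&\ell\ip{b,e}\end{pmatrix},
\]
up to a factor $1+o(1)$ in each entry as $\ell\to0$. Fix $\ell$ so that it is invertible. Then $(z_1,\dots,z_4)\mapsto(z_4,\Sigma_S,\Sigma_Y)$ is a submersion. By Lemma \ref{flight}, the map giving
\[
\big(z_4,\ w(t_4-t_0),\ w(H_4-H_0)\big)
\]
is $C^1$-close to it when $w$ is large and $(t_0,z_0)$ is near $(t_*,z_*)$. Here subscripts count the hits. So there are $B$, a square $Q$ and $c>0$ such that this triple has density at least $c$ on $B\times Q$, for all $z_0\in B$ and $t_0$ near $t_*$.

Hence, for some $\delta>0$, four flights of the two balls can be coupled as follows, with probability bounded below. They end at the same point of $B$, and the differences of the times and of the energies change by any prescribed amounts in $[-\delta/w,\delta/w]$. After $\lceil K/\delta\rceil$ such rounds both differences are zero.
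\end{proof}

\section{Six or more degrees of freedom}\label{sec:trans}

Call two states \emph{$(\tau,p)$-close} if the processes started from them can be coupled to agree after time $\tau$ with probability at least $p$. For a set $K$ of finite measure and $0<\alpha\le1$, let
\begin{equation}\label{resolvent}
u(X)=\E_X\int_0^\infty e^{-\alpha s}\bone_K(X_s)\,ds,\qquad
W_\tau(X)=\E_X\big(u(X_\tau)-u(X)\big)^2 .
\end{equation}

\begin{lemma}\label{energy}
Let $\mathcal E=\int_Ku\,d\mu+\mu(K)$. Then $\int W_\tau\,d\mu\le8\tau\mathcal E$ for $\tau\le1$. If $X$ and $X'$ are $(\tau,p)$-close then
\[
p\,|u(X)-u(X')|^2\le2W_\tau(X)+2W_\tau(X').
\]
\end{lemma}

\begin{proof}
The transition semigroup $P_\tau$ contracts $L^2(\mu)$, so $\|\alpha u\|_2^2\le\mu(K)$. Under $\Q$, the martingale
\[
M_\tau=u(X_\tau)-u(X_0)-\int_0^\tau(\alpha u-\bone_K)(X_s)\,ds
\]
has stationary orthogonal increments. So $\|M_\tau\|_2^2=c\tau$, where
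\[
c=\lim_{\tau\to0}\frac2\tau\int u\,(u-P_\tau u)\,d\mu=2\int u\,(\bone_K-\alpha u)\,d\mu\le2\int_Ku\,d\mu .
\]
Thus $\int W_\tau\,d\mu\le2c\tau+8\tau^2\mu(K)\le8\tau\mathcal E$. For the second claim, apply the triangle inequality on the event that the two processes agree.
\end{proof}

\begin{proposition}\label{transient}
Theorem \ref{main} (ii) holds.
\end{proposition}

\begin{proof}
Let $N=nd$. Fix $t_*$ and $n$ wall points at which $b(t_*)$ is not normal. For small $r$ we can choose them with neighborhoods $U_k$ at mutual distances greater than $2r$. Let $B_k$ and $I_k$ be given by Lemma \ref{couple}.

Choose a small open set $O$ of triples $(t,x,\xi)$, with $\xi$ in the unit sphere of $\R^N$, as follows. The time $t$ is near $t_*$, each $|\xi_k|$ is bounded below, and the ray from $x_k$ in the direction $\xi_k$ stays in $U_k$ until it meets the wall, transversally, well inside $B_k$.

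Let $w$ be large, $s\in[w,4w]$ and $\delta=w^{-2}$. In the states $(t,x,s\xi)$ and $(t,x,(s+\delta)\xi)$, the energies of ball $k$ differ by $O(1/w)$, and so do its first hitting times. The balls move independently while they stay in the sets $U_k$. Apply Lemma \ref{couple} to each, and park those that finish early. We see that the two states are $(\tau,p)$-close, with $\tau=T/w$ and with $T,p$ independent of $w$.

Let $\bar u(s)$ be the mean of $u(t,x,s\xi)$ over $O$. Since $d\mu=s^{N-1}ds\,d\xi\,dx\,dt$, Lemma \ref{energy} gives
\[
\int_w^{4w}|\bar u(s+\delta)-\bar u(s)|^2\,ds\le Cw^{1-N}\int W_\tau\,d\mu\le Cw^{-N}\mathcal E .
\]
So shifting an interval of length $w$ inside $[w,4w]$ by $\delta$ changes the mean of $\bar u$ over it by at most $C(w^{-N-1}\mathcal E)^{1/2}$. Take $w=2^j$ and let $m_j$ be the mean over $[w,2w]$. It takes $w^3$ shifts to reach $[2w,3w]$, and $w^3$ more to reach $[3w,4w]$. Hence, for $j\ge j_0$,
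\[
|m_{j+1}-m_j|\le C\,2^{j(5-N)/2}\,\mathcal E^{1/2}.
\]
We have $m_j\to0$ because $u\in L^2(\mu)$. As $N\ge6$, summation gives $m_{j_0}\le C\mathcal E^{1/2}$.

Now let $K=\{(t,x,s\xi):(t,x,\xi)\in O,\ 2^{j_0}\le s\le2^{j_0+1}\}$, with $j_0$ so large that $E\ge E_0$ on $K$. Then
\[
\int_Ku\,d\mu\le C\Big(\int_Ku\,d\mu+\mu(K)\Big)^{1/2},
\]
with $C$ independent of $\alpha$. Let $\alpha\to0$. Lemma \ref{hopf} gives $h=1$ a.e. on $K$, and Corollary \ref{zeroone} completes the proof.
\end{proof}

\section{Two discs}\label{sec:two}

The condition $nd\le5$ means that either $n=1$ and $d\le5$, or $n=d=2$. This section treats the second case. We need a coupling that works for all states with a given energy, including those in which one disc is nearly at rest.

\begin{lemma}\label{twodiscs}
Let $n=d=2$ and let $r$ be small. There are $T,p>0$ such that, for large $w$, any two states with the same $t$ and with $H=w^2/2$ are $(T/w,p)$-close, provided that the process is almost surely defined from each.
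\end{lemma}

\begin{proof}
We use fast units. Each step takes a bounded time and succeeds with probability bounded below, uniformly in the state and in large $w$.

\medskip\noindent\emph{Step 1}.
We reach a state in which one disc hits the wall with speed at least $\eta$ while the other is at distance at least $\rho/2$. The constants $\eta,\rho>0$, and all other constants in this step, do not depend on $r$.

The quantity $\ip{\Xi,v}$ is bounded, its derivative in flight is at least $-C$, and it increases when the discs collide. At a wall hit with speed $s$, the conditional mean of its jump is at least $(\pi/4-1/5)s\ge s/2$. Hence
\begin{equation}\label{hits}
\E\sum_{\text{wall hits in }[0,T_1]}s\le C(1+T_1).
\end{equation}
The growth of $\ip{x,v}$ forces a wall hit before a constant time $T_0$. Put $T_1=T_0+1$.

The relative speed $|v_1-v_2|$ changes by $o(1)$ between wall hits. After a hit with $s<1/2$ it exceeds $0.3$. After a hit with $s\ge1/2$ it is less than $2\theta$ with probability at most $C\theta$. By \eqref{hits} we can fix a small $\theta$ such that, with probability at least $3/4$, the relative speed is at least $\theta$ throughout $[T_0,T_1]$.

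Suppose first that $|x_1-x_2|<\rho$ initially, and let $\tau$ be the time when this distance reaches $\rho$. Until then, $\ip{x_1-x_2,v_1-v_2}$ is at most $2\rho$ in absolute value. It grows at rate $|v_1-v_2|^2+o(1)$ in flight, increases when the discs collide, and changes by at most $2\rho s$ at a wall hit. So
\[
\E\int_0^{\tau\wedge T_1}|v_1-v_2|^2\,dt\le C\rho .
\]
For small $\rho$ this implies $\P(\tau\le T_1)\ge1/2$.

After $\tau$ the distance does not decrease until the next wall hit. If that hit has speed at least $\eta$, we are done. Otherwise that disc has had speed below $2\eta$ since $\tau$. The other one has speed above $0.9$, and at time $\tau$ its velocity toward the slow disc was at most $2\eta$. It reaches the wall in a bounded time, during which the distance stays above $\rho-C\eta$. This is at least $\rho/2$ for small $\eta$.

If the initial distance is at least $\rho$, we wait until the faster disc hits the wall or the distance falls to $\rho/2$. In the second case we apply the preceding argument.

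\medskip\noindent\emph{Step 2}.
We park both discs, at distance at least $2.5r$ and with speeds bounded below. Say that disc $1$ is on the wall. Let $\eta'>0$ be small, depending on $r$.

Suppose that disc $2$ has speed at least $\eta'$. It reaches the wall in a bounded time, along a nearly straight line. The wall points within $3r$ of that line form at most two arcs, of length $O(\sqrt r)$. Slide disc $1$ off these arcs and park it. This takes time $O(\sqrt r/\eta)$, which is less than $\rho/10$ for small $r$. Park disc $2$ when it arrives.

Suppose that disc $2$ has speed less than $\eta'$. Then disc $1$ has speed near $1$, and disc $2$ stays as close as we wish to a point $q$ until we strike it. Let $\nu,\nu'$ be the unit vectors at angles $\pm\pi/4$ to the inner normal at a wall point nearest to $q$. The point $q+2r\nu$ is at distance at least $r$ from the wall. The chord that arrives there in the direction $\nu'\cos(\pi/6)-\nu\sin(\pi/6)$ therefore starts at distance at least $\sqrt5\,r$ from $q$. The wall points farther than $2.2r$ from $q$ form a connected set. Slide disc $1$ within this set to the start of the chord, and launch it.

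After the collision, disc $1$ moves nearly along $\nu'$ and disc $2$ nearly along $-\nu$, with speeds near $\sqrt3/2$ and $1/2$. So $\ip{x_1-x_2,\nu}$ increases from about $2r$. If disc $2$ meets the wall before this quantity reaches $3r$, slide it in the direction with negative $\nu$-component until it does. Then park each disc at its next wall hit.

\medskip\noindent\emph{Step 3}.
We redistribute the energy. Fix two perpendicular chords through an interior point $o$. Slide the discs to their starting points, and release them so that they would reach $o$ together, with errors small compared with $r$.

Vary the direction of the faster disc through an angle of order $r$, keeping everything else fixed. The impact parameter sweeps $[-\sqrt3r,\sqrt3r]$, so the direction of the outgoing relative velocity sweeps an arc of about $4\pi/3$. The vectors $v_1+v_2$ and $v_1-v_2$ have lengths close to $1$, and the first is nearly constant. After the collision,
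\[
|v_1|^2=\tfrac12\big(1+\ip{v_1+v_2,v_1-v_2}\big)+o(1).
\]
So $2H_1/w^2$ is a uniformly Lipschitz function of the launch angle, and its range contains $[1/3,2/3]$. Its law therefore dominates a constant multiple of Lebesgue measure on that interval. The discs now move in nearly perpendicular directions and reach the wall far apart.

\medskip\noindent\emph{Step 4}.
Apply Steps 1--3 to both initial states. By Step 3 we can couple them so that, with probability bounded below, $H_1$ has the same value after the last collision. In the original units the elapsed time is $O(1/w)$. So by \eqref{Hdot} the values of $H_2$ differ by $O(1/w)$. Slide the discs to two separated points where $b(t)$ is not normal, and apply Lemma \ref{couple} to each. Finitely many choices of these points cover all phases $t$.
\end{proof}

\begin{proposition}\label{rectwo}
Theorem \ref{main} (iii) holds for $n=d=2$.
\end{proposition}

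\begin{proof}
Otherwise, by Corollary \ref{zeroone}, $h=1$ a.e. on some layer $K'=\{a\le H\le a+1\}$. Choose $T_0$ and a set $K\subset K'$ of positive measure such that, from each point of $K$, with probability at least $1/2$ there is no visit to $K'$ after time $T_0$. The times in $K$ that are followed by this event lie within $T_0$ of the last visit to $K'$. So the function \eqref{resolvent} satisfies $u\le2T_0$, and $\mathcal E$ is bounded uniformly in $\alpha$.

Let $\mathcal V(t,a)$ be the volume of $\{H\le a\}$ at time $t$. For large $a$ it is a constant times $\int(a-V(t,x_1)-V(t,x_2))^2dx$. Let $\Psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi=\Psi(\mathcal V(t,H)/w^4)$. This function is continuous at collisions, and its derivative along trajectories is
\[
\dot\psi=w^{-4}\,\Psi'\cdot\prt_a\mathcal V\cdot\big(\prt_tH-\overline{\prt_tH}\big).
\]
The bar denotes the conditional $\mu$-mean given $(t,H)$. Thus $\dot\psi$ has conditional mean zero. It is $O(w^{-2})$, and it is supported in a layer $A$ of measure $O(w^4)$ on which $H$ has order $w^2$. So $\|\dot\psi\|_2\le C$.

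By stationarity,
\[
\int\psi\,(u-P_\tau u)\,d\mu=\int u(X_\tau)\big(\psi(X_\tau)-\psi(X_0)\big)\,d\Q .
\]
Divide by $\tau$ and let $\tau\to0$ to obtain, for large $w$,
\[
\mu(K)-\alpha\int\psi u\,d\mu=\int u\dot\psi\,d\mu=\int_A(u-\bar u)\dot\psi\,d\mu .
\]
Lemmas \ref{energy} and \ref{twodiscs} give $\int_A(u-\bar u)^2d\mu\le C/w$. Letting $\alpha\to0$, we get $\mu(K)\le Cw^{-1/2}$ for all large $w$. This is a contradiction.
\end{proof}

\section{The energy of a single ball}\label{sec:one}

Now $n=1$. We study the chain of wall states $(t,z,H)$. Let $\calP$ be its transition operator, let $\Delta$ denote the increment over one flight, and let $\tau$ be the mean duration of that flight. In this section $\E\Delta$ and $\Var\Delta$ are conditional on the state at the start of the flight. We put $w=\sqrt{2H}$ if $H\ge1/2$, and $w=1$ otherwise.

\begin{lemma}\label{corrector}
There are $\sigma=\sigma(D)>0$ and functions $Z>0$ and $\Gamma$ of the wall state such that
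\[
Z=w^5+O(w^3),\quad \Delta Z=O(w^2),\quad \Gamma=O(w^5),\quad \Delta\Gamma=O(w^4),
\]
and, with $\gamma=25g^2\omega^2\sigma^2$ and $\beta=\gamma d/10$,
\begin{align}
\E\Delta Z&=\beta\tau+O(\tau/w),\label{drift}\\
\Var\Delta Z+\E\Delta\Gamma&=\gamma Z\tau+O(Z\tau/w).\label{var}
\end{align}
\end{lemma}

\begin{proof}
It suffices to construct $Z$ and $\Gamma$ for large $w$, and to set $Z=1$ and $\Gamma=0$ below a high level. Near that level $\tau$ is bounded below, and well under it the increments vanish.

\medskip\noindent\emph{Step 1}.
Let $\mathcal F$ be the class of bounded measurable functions of $(t,z)$ that are periodic in $t$ and have bounded $t$-derivatives of all orders. We write $[R]$ for the mean of $R\in\mathcal F$ over $t$ and $z$. By Lemma \ref{flight} and Taylor's formula, for $R\in\mathcal F$ the function $\calP(w^pR)$ has an asymptotic expansion in the powers $w^p,w^{p-1},\dots$, with coefficients in $\mathcal F$. The first coefficient is $\calP_0R$, where $\calP_0$ integrates over $z'$ against $k(z,z')$.

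The kernel $k$ is symmetric, and it is bounded below away from the diagonal. So $\calP_0^2$ satisfies Doeblin's condition, and $\calP_0-I$ is invertible on bounded functions of $z$ with mean zero. Let $\ell(z)$ be the mean of $|z-z'|$ under $\calP_0$. Then $\ell$ is bounded below and $\tau=\ell/w+O(w^{-2})$. If $f$ depends only on $t$ then
\[
(\calP-I)(w^{p+1}f)=w^p\ell f'+O(w^{p-1}).
\]

Given $R\in\mathcal F$, put $c=[R]/[\ell]$. Choose a periodic $f(t)$ such that $c\ell-R-\ell f'$ has mean zero in $z$ for every $t$. Then choose $\chi\in\mathcal F$ such that $(\calP_0-I)\chi$ equals this function. We obtain
\begin{equation}\label{cell}
w^pR+(\calP-I)(w^{p+1}f+w^p\chi)=c\,w^p\ell+O(w^{p-1}),
\end{equation}
and the remainder again has an expansion. The corrector $w^{p+1}f+w^p\chi$ has increments $O(w^p)$.

\medskip\noindent\emph{Step 2}.
The expansion of $(\calP-I)w^5$ starts with $5w^2\calP_0Y_0$. This coefficient has mean zero, because $b(t)$ does. By \eqref{cell}, a function $Z=w^5+w^3f+w^2\chi$ has $\E\Delta Z=O(w)$. Moreover,
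\begin{equation}\label{zeta}
\Delta Z=w^2\zeta+O(w),\qquad \zeta=5Y_0+f'(t)|z-z'|+\chi(t,z')-\chi(t,z).
\end{equation}
Put $\gamma=[\calP_0\zeta^2]/[\ell]$. The part of $\zeta$ that is symmetric in $(z,z')$ is $5Y_0+f'|z-z'|$, which does not vanish identically. So $\gamma>0$. Since $\zeta$ is linear in $b(t)$, we have $\gamma=25g^2\omega^2\sigma^2$ with $\sigma$ depending only on $D$.

\medskip\noindent\emph{Step 3}.
We add the correctors \eqref{cell} to $Z$ for $p=1,0,-1$ in turn. They do not affect \eqref{zeta}. At stage $p$ we have $\E\Delta Z=c_pw^p\ell+O(w^{p-1})$, provided that the earlier constants were zero. We find $c_p$ from Lemma \ref{exist}, by which $\calP$ preserves the measure
\[
(2H-2V)^{(d-1)/2}\,dt\,dz\,dH=w^d\big(1+O(w^{-2})\big)\,dt\,dz\,dw .
\]
Let $\Psi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The integral of $(\calP-I)\Psi(Z/\lambda^5)$ against this measure is zero. The integrand vanishes unless $w$ has order $\lambda$, and there it equals
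\[
\lambda^{-5}\Psi'\cdot\big(c_pw^p\ell+O(\lambda^{p-1})\big)+\tfrac12\lambda^{-10}\Psi''\cdot w^4\calP_0\zeta^2+O(\lambda^{-7}).
\]
Substitute $w=\lambda s$ and let $\lambda\to\infty$. For $p=1$ and $p=0$ the leading term gives $c_p\int\Psi'(s^5)s^{p+d}ds=0$. So $c_1=c_0=0$. For $p=-1$ it gives
\[
c_{-1}\int\Psi'(s^5)s^{d-1}ds=-\frac\gamma2\int\Psi''(s^5)s^{d+4}ds=\frac{\gamma d}{10}\int\Psi'(s^5)s^{d-1}ds .
\]
So $c_{-1}=\beta$, which proves \eqref{drift}. To get \eqref{var}, let $\Gamma$ be the corrector in \eqref{cell} for $p=4$ and $R=\calP_0\zeta^2$.
\end{proof}

\begin{proposition}\label{recone}
Theorem \ref{main} (iii) holds for $n=1$.
\end{proposition}

\begin{proof}
Let $F(Z)=\sqrt{\log Z}$ and $\tilde F=F(Z)+\frac12F''(Z)\Gamma$. By Lemma \ref{corrector} and Taylor's formula, for large $w$,
\begin{align*}
\E\Delta\tilde F&=\big(\beta F'+\tfrac12\gamma ZF''\big)\tau+O\Big(\frac{\tau}{Zw}\Big)\\
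&=\frac\tau Z\Big(\frac{\beta-\gamma/2}{2(\log Z)^{1/2}}-\frac{\gamma}{8(\log Z)^{3/2}}+O(1/w)\Big).
\end{align*}
If $d\le5$ then $\beta\le\gamma/2$, so this is negative above some energy level. Until the energy falls below that level, $\tilde F$ is a positive supermartingale. Hence it cannot tend to infinity, and neither can $H$.
\end{proof}

Theorem \ref{main} now follows from Corollary \ref{zeroone} and Propositions \ref{transient}, \ref{rectwo} and \ref{recone}.

\begin{proof}[Proof of Theorem \ref{limit}]
Let $Z^\lambda(t)$ be $\lambda^{-1}$ times the value of $Z$ at the first wall hit after time $\lambda t$. With sums over the flights up to that hit, put
\[
B^\lambda(t)=\lambda^{-1}\sum\E\Delta Z,\qquad A^\lambda(t)=\lambda^{-2}\sum\Var\Delta Z .
\]
Then $Z^\lambda-B^\lambda$ and $(Z^\lambda-B^\lambda)^2-A^\lambda$ are local martingales, and $Z^\lambda(0)\to0$. Fix $T$ and stop when $t$ or $Z^\lambda$ exceeds $T$. Until then $w=O(\lambda^{1/5})$, so the jumps of all three processes tend to zero uniformly. We claim that
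\begin{equation}\label{char}
B^\lambda(t)-\beta t\to0,\qquad A^\lambda(t)-\gamma\int_0^tZ^\lambda(s)\,ds\to0,
\end{equation}
uniformly up to the stopping time, in probability.

By Theorem \ref{main} (i), the expectation of $\sum\tau/w$ is $o(\lambda)$. This disposes of the error terms in \eqref{drift} and \eqref{var}. The martingales
\[
\sum(\Delta t-\tau),\qquad \sum Z\,(\Delta t-\tau),\qquad \sum(\Delta\Gamma-\E\Delta\Gamma)
\]
have variances $O(\lambda)$, $O(\lambda^3)$ and $O(\lambda^{14/5})$, because $\Delta t$ is bounded and $\Var\Delta\Gamma=O(w^9\tau)$. Finally, $\sum\Delta\Gamma=O(\lambda)$. So \eqref{char} follows from Doob's inequality.

By \cite[Ch.~7, Thm.~4.1]{EK}, the martingale properties, the vanishing of the jumps and \eqref{char} imply that $Z^\lambda$ converges in law to the solution of
\[
dZ=\beta\,dt+\sqrt{\gamma Z_+}\,dW,\qquad Z(0)=0,
\]
where $W$ is Brownian motion, provided that this equation is well posed. It is, since $4Z/\gamma$ solves the squared Bessel equation of dimension $4\beta/\gamma=2d/5$. It remains to note that $2E=Z^{2/5}+O(Z^{1/5})$. The value of $\sigma$ for the disc is computed below.
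\end{proof}

\begin{example}
Let $D$ be the unit disc. Under $\calP_0$, the point $z'$ is obtained by rotating $z$ through the angle $2\theta$, where $\theta$ has density $\frac12\sin\theta$ on $(0,\pi)$. The chord has length $2\sin\theta$. Hence
\[
\ell=\frac\pi2,\qquad \calP_0\ip{b,z'}=-\frac13\ip{b,z},\qquad \calP_0Y_0=\frac\pi8\ip{b,z},\qquad [\calP_0Y_0^2]=\frac4{15}|b|^2 .
\]
So in \eqref{zeta} we have $f=0$ and $\chi=5\cdot\frac{3\pi}{32}\ip{b,z}$. The symmetric and antisymmetric parts of $\zeta$ are orthogonal, and $[\calP_0\ip{b,z'-z}^2]=\frac43|b|^2$. Therefore
\[
\sigma^2=\frac2\pi\Big(\frac4{15}+\frac43\Big(\frac{3\pi}{32}\Big)^2\Big)=\frac8{15\pi}+\frac{3\pi}{128}.
\]
For the particle of \cite{BDGGS} and almost every initial state, it follows that
\[
\frac{2\,(2E(t))^{5/2}}{25\,g^2\omega^2\sigma^2\,t}
\]
converges in law, as $t\to\infty$, to the Gamma distribution with shape $2/5$ and scale $1$.
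\end{example}

\begin{thebibliography}{99}

\bibitem{Aar} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Amer. Math. Soc., 1997.

\bibitem{ADLP} B. Aguer, S. De Bi\`evre, P. Lafitte and P. E. Parris, Classical motion in force fields with short range correlations, \emph{J. Stat. Phys.} 138 (2010), 780--814.

\bibitem{BDGGS} K. Burdzy, M. Duarte, C.-E. Gauthier, C. R. Graham and J. San Martin, Fermi acceleration in rotating drums, \emph{J. Math. Phys.} 63 (2022), 062706. Statement numbers refer to arXiv:2112.09821.

\bibitem{BR} K. Burdzy and D. Rizzolo, A random flight process associated to a Lorentz gas with variable density in a gravitational field, arXiv:1310.7312.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{CD} N. Chernov and D. Dolgopyat, The Galton board: limit theorems and recurrence, \emph{J. Amer. Math. Soc.} 22 (2009), 821--858.

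\bibitem{CPSV} F. Comets, S. Popov, G. Sch\"utz and M. Vachkovskaia, Billiards in a general domain with random reflections, \emph{Arch. Ration. Mech. Anal.} 191 (2009), 497--537.

\bibitem{DK} D. Dolgopyat and L. Koralov, Motion in a random force field, \emph{Nonlinearity} 22 (2009), 187--211.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fermi} E. Fermi, On the origin of the cosmic radiation, \emph{Phys. Rev.} 75 (1949), 1169--1174.

\bibitem{GT} V. Gelfreich and D. Turaev, Unbounded energy growth in Hamiltonian systems with a slowly varying parameter, \emph{Comm. Math. Phys.} 283 (2008), 769--794.

\bibitem{Jar} C. Jarzynski, Chaotic adiabatic energy diffusion and the Fermi mechanism, \emph{Phys. Rev. E} 48 (1993), 4340--4350.

\bibitem{Lam1} J. Lamperti, Criteria for the recurrence or transience of stochastic process. I, \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

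\bibitem{Lam2} J. Lamperti, A new class of probability limit theorems, \emph{J. Math. Mech.} 11 (1962), 749--772.

\bibitem{LeB} C. Le Bihan, Boltzmann--Grad limit of a hard sphere system in a box with diffusive boundary conditions, arXiv:2104.04354.

\bibitem{Lyons} T. Lyons, A simple criterion for transience of a reversible Markov chain, \emph{Ann. Probab.} 11 (1983), 393--402.

\bibitem{NW} C. St. J. A. Nash-Williams, Random walk and electric currents in networks, \emph{Proc. Cambridge Philos. Soc.} 55 (1959), 181--194.

\bibitem{Ott} E. Ott, Goodness of ergodic adiabatic invariants, \emph{Phys. Rev. Lett.} 42 (1979), 1628--1631.

\bibitem{SD} E. Soret and S. De Bi\`evre, Stochastic acceleration in a random time-dependent potential, \emph{Stochastic Process. Appl.} 125 (2015), 2752--2785.

\end{thebibliography}

\end{document}
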